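\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\Th}{Th}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\ph}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\sub}{\subseteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Elementary embeddings between ultrafilter extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saveliev and Shelah asked for which first-order theories the formation of ultrafilter extensions preserves elementary equivalence, and for which it preserves elementary embeddings. We answer the second question for relational vocabularies. For a countable theory in which all definable relations are named, the criterion is stability together with a density condition on definable sets. A theory lacks the finite cover property exactly when embeddings are preserved for every relational theory that it interprets. We obtain corresponding results on the first question, and show that the two questions have different answers. When function symbols are allowed, neither property has an absolute characterisation: for a certain totally categorical theory both are independent of ZFC, assuming the consistency of a measurable cardinal.
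\end{abstract}

\section{Introduction}

A theorem of Saveliev \cite{sav11} states that every homomorphism or embedding $M\to N$ of first-order structures lifts to a map $\beta M\to\beta N$ of the same kind between their \emph{ultrafilter extensions}. Here $\beta M$ is a structure on the set of all ultrafilters over $M$. Its construction, introduced also by Goranko \cite{gor07}, generalises that of the Stone--\v{C}ech compactification of a semigroup \cite{hs12}. The question of whether elementary embeddings lift in the same way was raised in \cite{sav12}. Saveliev and Shelah \cite{ss19} answered it by exhibiting structures $M\preceq N$ for which $\beta M$ and $\beta N$ are not even elementarily equivalent.

Call a theory \emph{$\beta$-complete} if $M\equiv N$ implies $\beta M\equiv\beta N$ for its models, and \emph{$\beta$-elementary} if $M\preceq N$ implies $\beta M\preceq\beta N$. Problem~1 of \cite{ss19} asks for a characterisation of the $\beta$-complete theories, or at least for interesting necessary or sufficient conditions. Problem~2 asks the same about the $\beta$-elementary theories. Moln\'ar has since given a simpler counterexample \cite[Remark 2.13]{mol25}. He has also proved a preservation theorem for graphs of bounded degree, concerning the different notion of ultrafilter extension that is used in modal logic \cite{mol24}. We know of no earlier general criterion for either problem.

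Here we solve Problem~2 for relational vocabularies. We show that a $\beta$-elementary theory must have each basic relation stable in each of its arguments. When that is so, an ultrafilter can be simulated by a majority vote among boundedly many points, and $\beta M$ can be replaced by a structure built from the tuples that simulate ultrafilters. The main obstacle is that these tuples form a set which is defined by a type, rather than by a formula. For a countable theory with a relation symbol for the diagonal, the obstacle is overcome precisely when every non-empty set definable with the help of these types includes a non-empty set definable without them.

It follows that every relational theory without the finite cover property is $\beta$-elementary, and hence $\beta$-complete. This sufficient condition is not necessary, but it becomes necessary for Problem~2 if preservation is required of all interpretable theories. If preservation is required for the definable relations of all expansions by unary predicates, then the answer to both problems is the class of mutually algebraic theories. In general the answers differ, as we show using symplectic spaces. We do not obtain a characterisation of the unstable relational theories that are $\beta$-complete.

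The restriction to relational vocabularies turns out to be essential. We give a totally categorical theory of two unary functions that is $\beta$-elementary if there are neither P-points nor measurable cardinals, and is not $\beta$-complete if there is a measurable cardinal.

Our arguments draw on some established ideas of stability theory. Definability of types is due to Shelah \cite{she90}, and its formulation by majorities can be found in \cite{bu10}. The role of the finite cover property in deciding which definitions describe types goes back to Poizat's work on pairs of models \cite{poi83}. Our proof that stability is necessary refines the familiar fact that coheirs need not be unique in an unstable theory.

Section 2 reviews ultrafilter extensions and the facts we need about stable formulas. Section 3 constructs the substitute for $\beta M$, and Section 4 uses it to characterise the $\beta$-elementary relational theories. Section 5 deals with the finite cover property and with elementary equivalence, and Section 6 with function symbols.

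\section{Ultrafilter extensions and stable formulas}

For an ultrafilter $u$ on a set $M$ we write $\forall^u x\,\ph(x)$ to mean $\{a\in M:\ph(a)\}\in u$. This quantifier commutes with all Boolean connectives. If $M$ is a structure, then $\beta M$ is the structure for the same vocabulary on the set of ultrafilters over $M$, with relation and function symbols interpreted by
\begin{align*}
R(u_1,\dots,u_n)&\quad\text{iff}\quad \forall^{u_1}x_1\cdots\forall^{u_n}x_n\ R(x_1,\dots,x_n),\\
A\in f(u_1,\dots,u_n)&\quad\text{iff}\quad \forall^{u_1}x_1\cdots\forall^{u_n}x_n\ f(x_1,\dots,x_n)\in A.
\end{align*}
The equality sign denotes true equality. Members of $M$ are identified with principal ultrafilters, making $M$ a substructure of $\beta M$. If $M$ is a substructure of $N$, then $\beta M$ is identified with the substructure $\{u\in\beta N:M\in u\}$ of $\beta N$ \cite{sav11}.

A theory is $\beta$-complete or $\beta$-elementary iff all its completions are, and $\beta M=M$ for finite $M$. So from now on \emph{theory} means a complete theory with infinite models. Any two models have a common elementary extension, so $\beta$-elementary theories are $\beta$-complete.

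A theory is \emph{relational} if its vocabulary has only relation symbols. A \emph{diagonal symbol} is a binary relation symbol $E$ that is interpreted as equality in the models of the theory. Then $E(u,v)$ holds in $\beta M$ iff $u=v$ and $u$ is principal, so $E(x,x)$ defines $M$ in $\beta M$. For any theory $T$, let $T^\#$ be its relational Morleyisation, which has an $n$-ary relation symbol for each formula $\ph(x_1,\dots,x_n)$ with $n\ge1$, and no other symbols. In particular $T^\#$ has a diagonal symbol.

\begin{example}\textbf{Choice of vocabulary.}
Replace each basic relation $R(\bar x)$ of a relational theory by $R(\bar x)\land\bar x=\bar y$. The new relations never hold of a tuple containing a non-principal ultrafilter, so $\beta M$ becomes the disjoint union of $M$ and an infinite set with empty relations. As disjoint unions preserve elementary embeddings, the new theory is $\beta$-elementary. Thus our two properties depend on the vocabulary, and it is $T^\#$ that reflects the whole definable structure of $T$.\qed
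\end{example}

\begin{example}\textbf{Finite classes.}\label{classes}
Let $M$ be a structure with a diagonal symbol $E$, and a symbol $F$ for an equivalence relation on a subset of $M$. The sentence
$$
\exists x\exists y\,(E(x,x)\land\neg E(y,y)\land F(x,y))
$$
holds in $\beta M$ iff $F$ has an infinite class. If the classes are finite and of unbounded size, then an elementary extension of $M$ has an infinite class, so $\Th(M)$ is not $\beta$-complete.\qed
\end{example}

Let $\ph(x;\bar y)$ be a formula, with $x$ a single variable. A \emph{ladder of length $k$} for $\ph$ consists of $a_1,\dots,a_k$ and $\bar b_1,\dots,\bar b_k$ such that $\ph(a_s;\bar b_t)$ holds iff $s<t$. The formula is \emph{stable} in $T$ if there is a finite bound on the lengths of its ladders in models of $T$. In that case $\neg\ph$ is stable too. $T$ is a stable theory iff all such formulas are stable in it \cite[II.2.13]{she90}. We write $\ph(M;\bar b)$ for the subset of $M$ defined by $\ph(x;\bar b)$.

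Let $\Delta$ be a finite set of formulas that are stable in $T$, and let $\Delta^\pm$ consist of these and their negations. Choose $k\ge1$ so that no member of $\Delta^\pm$ has a ladder of length $k$. The following is a version of the standard proof of definability of types.

\begin{lemma}\label{sequence}
Let $u$ be a non-principal ultrafilter on a model $M$ of $T$, and let $A\in u$. There are distinct $a_0,a_1,\dots\in A$ such that every set $\psi(M;\bar b)\notin u$ with $\psi\in\Delta^\pm$ contains fewer than $k$ of the $a_j$.
\end{lemma}

\begin{proof}
Suppose $a_i$ is defined for $i<j$. For each pair $(\psi,I)$ with $\psi\in\Delta^\pm$ and $I\sub\{0,\dots,j-1\}$ that was not considered at an earlier stage, choose, if there is one, a set $D_{\psi,I}\notin u$ of the form $\psi(M;\bar b)$ that includes $\{a_i:i\in I\}$. Only finitely many sets have been chosen so far, and none is in $u$. So we can take $a_j\in A$ outside all of them and distinct from the earlier $a_i$.

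If $\psi(M;\bar b)\notin u$ contained $a_{j_1},\dots,a_{j_k}$, where $j_1<\dots<j_k$, then for each $t\le k$ the set $D_{\psi,\{j_1,\dots,j_{t-1}\}}$ would be defined, and would contain $a_{j_s}$ iff $s<t$. That gives a ladder of length $k$ for $\psi$.
\end{proof}

Put $d=2k-1$, and write $\Maj_s\,p_s$ for the Boolean combination asserting that at least $k$ of $p_1,\dots,p_d$ are true. A tuple $\bar a=(a^1,\dots,a^d)$ from $M$ \emph{represents} $u\in\beta M$ in $M$, relative to $\Delta$, if
\begin{equation}\label{rep}
\forall^u x\,\ph(x;\bar b)\quad\text{iff}\quad\Maj_s\,\ph(a^s;\bar b)
\end{equation}
for all $\ph\in\Delta$ and all $\bar b$ from $M$. A principal ultrafilter is represented by a constant tuple. A non-principal one is represented by the first $d$ terms of the sequence in Lemma \ref{sequence}.

For an $n$-ary relation symbol $R$ and $1\le i\le n$, let $R_i(x;\bar y)$ be the atomic formula having $x$ in the $i$-th place of $R$ and the distinct variables $\bar y$ in the others. Suppose that $0\le i\le n$, that $R_{i+1},\dots,R_n\in\Delta$, and that $\bar a_j$ represents $u_j$ for $j>i$. Then for all $x_1,\dots,x_i\in M$,
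\begin{equation}\label{votes}
\begin{split}
&\forall^{u_{i+1}}x_{i+1}\cdots\forall^{u_n}x_n\ R(x_1,\dots,x_n)\quad\text{iff}\\
&\qquad\Maj_{s_n}\cdots\Maj_{s_{i+1}}\ R(x_1,\dots,x_i,a_{i+1}^{s_{i+1}},\dots,a_n^{s_n}).
\end{split}
\end{equation}
To see this, use \eqref{rep} to replace the innermost quantifier by a majority, move that Boolean operation outside the remaining quantifiers, and repeat.

We call a relational theory \emph{placewise stable} if every formula $R_i$ is stable in it. Thus $T^\#$ is placewise stable iff $T$ is stable.

\section{Majority extensions}

Throughout this section $T$ is a placewise stable relational theory, and $M$ and $N$ are models of it. For each finite part $\sg$ of the vocabulary, let $\Delta_\sg$ consist of the formulas $R_i$ with $R\in\sg$, given a common list $\bar y$ by adding dummy variables. Fix $k$ and $d$ for $\Delta_\sg$ as above, and put
$$
C_\sg(M)=\{\bar a\in M^d:\bar a\text{ represents some non-principal ultrafilter}\}.
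$$
Let $\chi_\sg(x;\bar y,w,\bar z)$ be the formula
$$
x\ne w\ \land\bigwedge_{\ph\in\Delta_\sg}\big(\ph(x;\bar y)\leftrightarrow\Maj_s\,\ph(z^s;\bar y)\big).
$$
An ultrafilter is non-principal and represented by $\bar a$ iff it contains all the sets $\chi_\sg(M;\bar b,c,\bar a)$. So $\bar a\in C_\sg(M)$ iff these sets have the finite intersection property, i.e.\ iff $\bar a$ satisfies all the formulas
\begin{equation}\label{gamma}
\gamma_m(\bar z)\ =\ \forall\bar y_1w_1\cdots\forall\bar y_mw_m\,\exists x\bigwedge_{l=1}^m\chi_\sg(x;\bar y_l,w_l,\bar z)\qquad(m\ge1).
\end{equation}
In particular, $M\preceq N$ implies $C_\sg(M)=C_\sg(N)\cap M^d$.

The \emph{majority extension} $\mu_\sg M$ is a $\sg$-structure on the disjoint union of $M$ and $C_\sg(M)\times\omega$. Each of its members $e$ has an associated tuple $\bar e=(e^1,\dots,e^d)$, which is $(e,\dots,e)$ if $e\in M$, and is $\bar a$ if $e=(\bar a,m)$. For $R\in\sg$ we define
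$$
R(e_1,\dots,e_n)\quad\text{iff}\quad M\models\Maj_{s_n}\cdots\Maj_{s_1}\,R(e_1^{s_1},\dots,e_n^{s_n}).
$$
Then $\mu_\sg M$ has the same size as $M$, and is a substructure of $\mu_\sg N$ when $M\preceq N$.

Say that $e\in\mu_\sg M$ \emph{matches} $u\in\beta M$ if either $e=u\in M$, or neither is in $M$ and $\bar e$ represents $u$. A list $e_1,\dots,e_r$ matches $u_1,\dots,u_r$ if each $e_s$ matches $u_s$, and $e_s=e_t$ iff $u_s=u_t$.

\begin{lemma}\label{match}
\begin{enumerate}[\rm(1)]
\item Every finite list from $\mu_\sg M$ matches one from $\beta M$, and conversely. Matching lists satisfy the same $\sg$-formulas.
\item If $M\preceq N$, then lists that match over $M$ also match over $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Matching lists satisfy the same atomic $\sg$-formulas, by the case $i=0$ of \eqref{votes}. Each non-principal $u$ is matched by infinitely many $e$, because of the factor $\omega$. Conversely, if $e\notin M$ then $\bar e$ represents some non-principal $u$. Take the sequence given by Lemma \ref{sequence} for $u$. There are infinitely many non-principal ultrafilters containing $\{a_j:j<\omega\}$. Each agrees with $u$ on all sets $\ph(M;\bar b)$ with $\ph\in\Delta_\sg$, so is matched by $e$. It follows that a pair of matching lists can be extended to include any given member of either structure. The pairs of matching lists thus form a back-and-forth system, which proves (1).

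(2) Let $\bar a$ represent a non-principal $u$ in $M$. Applying Lemma \ref{sequence} in $N$, with $A=M$, gives a tuple $\bar c$ from $M$ that represents $u$ in $N$, and hence in $M$. For $\ph\in\Delta_\sg$ the statement
$$
\forall\bar y\,\big(\Maj_s\,\ph(a^s;\bar y)\leftrightarrow\Maj_s\,\ph(c^s;\bar y)\big)
$$
is then true in $M$, so is true in $N$. Hence $\bar a$ represents $u$ in $N$.
\end{proof}

Since a formula contains only finitely many symbols, the Lemma immediately yields the following.

\begin{theorem}\label{replace}
$\beta M\equiv\beta N$ iff $\mu_\sg M\equiv\mu_\sg N$ for all finite $\sg$. If $M\preceq N$, then $\beta M\preceq\beta N$ iff $\mu_\sg M\preceq\mu_\sg N$ for all finite $\sg$.\qed
\end{theorem}

Statements about $\mu_\sg M$ can in turn be made within $M$ and $C_\sg(M)$. Let $M^*$ be the expansion of $M$ by all the relations $C_\sg(M)$. The \emph{pattern} of a list $e_1,\dots,e_r$ from $\mu_\sg M$ records which $e_s$ belong to $M$ and which of them are equal.

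\begin{lemma}\label{translate}
For each $\sg$-formula $\theta(x_1,\dots,x_r)$ and pattern $\pi$ there is a formula $\theta^\pi(\bar z_1,\dots,\bar z_r)$ such that, for all $M$ and all lists of pattern $\pi$,
$$
\mu_\sg M\models\theta(e_1,\dots,e_r)\quad\text{iff}\quad M^*\models\theta^\pi(\bar e_1,\dots,\bar e_r).
$$
\end{lemma}

\begin{proof}
By induction on $\theta$. Equations are decided by $\pi$, the other atomic formulas are translated by the definition of $\mu_\sg M$, and the Boolean cases are immediate. A witness for an existential quantifier is one of the $e_s$, or a new member of $M$, or a new member of $C_\sg(M)\times\omega$. Each possibility determines an extension of $\pi$, and we take the disjunction of the resulting translations. In the first case $\bar z_s$ is substituted for the new tuple. In the second we quantify over constant tuples that differ from those $\bar z_s$ with $e_s\in M$. In the third we quantify over all of $C_\sg$, which is correct because every tuple in $C_\sg(M)$ has an unused copy.
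\end{proof}

\begin{theorem}\label{star}
If $M^*\equiv N^*$ then $\beta M\equiv\beta N$. If $M^*\preceq N^*$ then $\beta M\preceq\beta N$. When $T$ has a diagonal symbol, the converses hold as well.
\end{theorem}

\begin{proof}
The two implications follow from Theorem \ref{replace} and Lemma \ref{translate}. With a diagonal symbol, the substructure $M$ is definable in $\beta M$. So is $C_\sg(M)$, as the set of $\bar z\in M^d$ satisfying
$$
\exists x\notin M\ \forall\bar y\in M\bigwedge_{\ph\in\Delta_\sg}\big(\ph(x;\bar y)\leftrightarrow\Maj_s\,\ph(z^s;\bar y)\big).
$$
Thus $M^*$ is defined in $\beta M$ by formulas that do not depend on $M$, which gives the converses.
\end{proof}

\section{Preserving elementary embeddings}

We first show that the hypothesis of the last section is forced on us.

\begin{lemma}\label{necessary}
Every $\beta$-elementary relational theory is placewise stable.
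\end{lemma}

\begin{proof}
Suppose that for some $n$-ary $R$, one of the $R_i$ is unstable in $T$, and take the greatest such $i$. By compactness and Ramsey's theorem, a Skolemisation of $T$ has a model with an indiscernible sequence $(a_q,\bar b_q)_{q\in\mathbb Q}$ such that $R_i(a_q;\bar b_r)$ iff $q<r$. Let $N$ be the Skolem hull of this sequence, and $M$ the hull of its terms with $q\ne0$, both reduced to the vocabulary of $T$. Then $M\preceq N$.

Let $u,v\in\beta M$ be the images of a non-principal ultrafilter on the positive integers under the maps $m\mapsto a_{-1/m}$ and $m\mapsto a_{1/m}$. In $\beta N$ we have $R_i(u;\bar b_0)$ and not $R_i(v;\bar b_0)$. So it is enough to prove
\begin{equation}\label{twins}
\beta M\models\forall\bar y\,\big(R_i(u;\bar y)\leftrightarrow R_i(v;\bar y)\big).
\end{equation}
A tuple $\bar c$ from $M$ is generated by finitely many terms of the sequence, all with non-zero index. By indiscernibility, $R_i(a_{-1/m};\bar c)$ iff $R_i(a_{1/m};\bar c)$ for all large $m$. Hence $u$ and $v$ contain the same sets $R_i(M;\bar c)$.

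Now take $w_j\in\beta M$ for $j\ne i$. The formulas $R_{i+1},\dots,R_n$ are stable, by the choice of $i$. So by \eqref{votes} the condition
$$
\forall^{w_{i+1}}x_{i+1}\cdots\forall^{w_n}x_n\ R(x_1,\dots,x_n)
$$
is a Boolean combination of conditions $R(x_1,\dots,x_i,\bar c)$ with $\bar c$ from $M$. Prefixing it by $\forall^u x_i$ or by $\forall^v x_i$ therefore gives the same truth value, for every choice of $x_1,\dots,x_{i-1}\in M$. Applying the quantifiers for $w_1,\dots,w_{i-1}$ yields \eqref{twins}.
\end{proof}

\begin{theorem}\label{general}
A relational theory $T$ is $\beta$-elementary iff it is placewise stable and has $\mu_\sg M\preceq\mu_\sg N$ for all finite $\sg$ and all models $M\preceq N$. If $T$ is countable, only countable $M$ and $N$ need be considered.
\end{theorem}

\begin{proof}
The first statement combines Lemma \ref{necessary} with Theorem \ref{replace}. For the second, suppose that $\theta(e_1,\dots,e_r)$ has different truth values in $\mu_\sg M$ and $\mu_\sg N$. Expand $N^*$ by a predicate for $M$, and take a countable elementary substructure containing the tuples $\bar e_s$. By \eqref{gamma} this has the form $(N_0^*,M_0)$, where $M_0\preceq N_0$, $M_0^*\preceq M^*$ and $N_0^*\preceq N^*$. By Lemma \ref{translate}, $\theta(e_1,\dots,e_r)$ has different truth values in $\mu_\sg M_0$ and $\mu_\sg N_0$.
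\end{proof}

So for countable relational theories, being $\beta$-elementary is a $\Pi^1_1$ property. It is absolute between transitive models of set theory, although its definition refers to all ultrafilters on models of every size.

With a diagonal symbol the criterion can be checked within a single model. Let $T$ be placewise stable and $\C$ an $\omega$-saturated model of $T$. We say that $T$ has the \emph{density property} if
\begin{quote}\em
for each finite $A\sub\C$, every non-empty subset of $\C$ that is definable over $A$ in $\C^*$ includes a non-empty set that is definable over $A$ in $\C$.
\end{quote}
The choice of $\C$ is immaterial, since the finite elementary maps between two $\omega$-saturated models form a back-and-forth system, and preserve each $C_\sg$ by \eqref{gamma}. We can now state our main result.

\begin{theorem}\label{main}
A countable relational theory with a diagonal symbol is $\beta$-elementary iff it is placewise stable and has the density property. In particular, for any countable theory $T$, the theory $T^\#$ is $\beta$-elementary iff $T$ is stable and $T^\#$ has the density property.
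\end{theorem}

\begin{proof}
By Lemma \ref{necessary} and Theorem \ref{star}, it suffices to show that for a countable placewise stable theory the density property is equivalent to
\begin{equation}\label{lift}
M\preceq N\quad\text{implies}\quad M^*\preceq N^*.
\end{equation}
Assume the density property, and let $M\preceq N\preceq\C$ with $\C$ $\omega$-saturated. Then $M^*$ is a substructure of $\C^*$. A non-empty set defined in $\C^*$ with parameters from $M$ includes one defined in $\C$ with parameters from $M$, and so meets $M$. By the Tarski--Vaught test $M^*\preceq\C^*$. Likewise $N^*\preceq\C^*$, so $M^*\preceq N^*$.

Conversely, assume \eqref{lift}. By elementary amalgamation, the type of a tuple in $M^*$ is then determined by its type in $M$. Fix a finite tuple $\bar a$ from $\C$, and let $S$ be the compact metrisable space of complete $1$-types over $\bar a$ in the original vocabulary. For a formula $\theta(x)$ of the expanded vocabulary with parameters $\bar a$, let $[\theta]\sub S$ be the set of types whose realisations satisfy $\theta$.

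A type $p$ is in $[\theta]$ iff there is a model $M$ of $\Th(\C,\bar a)$ with universe $\omega$, and a realisation $b$ of $p$ in $M$, such that $M^*\models\theta(b)$. By \eqref{gamma} this is a Borel condition on $(p,M,b)$. So $[\theta]$ is analytic, and has the Baire property \cite[21.6]{kec95}.

If $[\theta]\ne\emptyset$, then $M^*\models\exists x\,\theta$ for one model $M$ of $\Th(\C,\bar a)$, hence for all of them. So every such model realises a member of $[\theta]$. But a closed nowhere dense subset of $S$ is given by a non-isolated partial type, and countably many of these can be omitted simultaneously \cite[2.2.15]{ck90}. Thus \emph{if $[\theta]$ is meagre, it is empty}.

Now let $\theta$ define a non-empty subset of $\C^*$. Then $[\theta]$ is non-meagre and has the Baire property, so it is comeagre in some non-empty clopen set $[\psi]$, with $\psi$ in the original vocabulary. Hence $[\psi\land\neg\theta]$ is meagre, and therefore empty. So $\psi$ defines the required non-empty subset of the set defined by $\theta$.
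\end{proof}

\section{The finite cover property and elementary equivalence}

A theory \emph{lacks the finite cover property}, or is \emph{nfcp}, if for each formula $\ph(\bar x;\bar y)$ there is an $m$ such that a set of instances $\ph(\bar x;\bar b)$ is consistent whenever any $m$ of them are. The notion is due to Keisler \cite{kei67}, who showed that it applies to all countable uncountably categorical theories. Every nfcp theory is stable \cite[II.4.2]{she90}.

\begin{theorem}\label{nfcp}
Every relational nfcp theory is $\beta$-elementary. A countable $\aleph_0$-categorical relational theory is $\beta$-elementary iff it is placewise stable.
\end{theorem}

\begin{proof}
In the first case, the definition of nfcp applied to $\chi_\sg$ shows that a single $\gamma_m$ defines $C_\sg$. The same holds in a placewise stable $\aleph_0$-categorical theory, where there are only finitely many inequivalent $\gamma_m$. In both cases $M^*$ is a definitional expansion of $M$, and Theorem \ref{star} applies. The remaining implication is Lemma \ref{necessary}.
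\end{proof}

The density property in Theorem \ref{main} cannot be dropped, by Example \ref{classes}. Nor can it be replaced by nfcp.

\begin{example}\textbf{Named classes.}
Let $\C$ be a countable set with an equivalence relation $F$ having one class of each positive finite size, infinitely many infinite classes named by unary predicates $P_0,P_1,\dots$, and infinitely many unnamed infinite classes. Then $\C$ is saturated, and $T=\Th(\C)$ is stable and has the finite cover property. We show that $T^\#$ has the density property, so is $\beta$-elementary.

Let $Z$ be defined over a finite set $A$ using the relations of $T^\#$ and the $C_\sg$, and let $a\in Z$. For some $m$, all relations in the definition are determined by $F,P_0,\dots,P_{m-1}$. So $Z$ is invariant under the permutations that preserve these and fix $A$ pointwise. If $a\in A$, then $\{a\}$ is the required definable subset of $Z$. Suppose $a\notin A$, and let $K$ be its class. Then $K-A\sub Z$, and $K-A$ is definable over $A$ if $K$ is finite, is named, or meets $A$. Otherwise $K$ can be exchanged with some $P_n$ that is disjoint from $A$ and has $n\ge m$, so $P_n\sub Z$.\qed
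\end{example}

This behaviour does not survive passage to reducts. By a theory \emph{interpretable in} $T$ we mean the theory of an infinite structure interpretable in a model of $T$.

\begin{theorem}\label{interpret}
The following are equivalent for any theory $T$.
\begin{enumerate}[\rm(1)]
\item $T$ is nfcp.
\item Every relational theory interpretable in $T$ is $\beta$-elementary.
\item $T$ is stable, and every relational theory interpretable in $T$ is $\beta$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Pulling formulas back along an interpretation shows that nfcp is inherited by interpretable theories, so (1) implies (2) by Theorem \ref{nfcp}. Lemma \ref{necessary}, applied to $T^\#$, shows that (2) implies (3).

Suppose that $T$ is stable and not nfcp. By Shelah's finite cover theorem \cite[II.4.4]{she90}, there is a definable family of equivalence relations $F_{\bar c}$ that has members with arbitrarily large finite numbers of classes. In a model of $T$, interpret the set of pairs $(\bar c,K)$ with $K$ a class of $F_{\bar c}$, and equip it with a diagonal symbol and the relation $F$ of having the same first component. Then $F$ has arbitrarily large finite classes. Deleting its infinite classes gives an elementarily equivalent structure, since for each $r$ the two structures have equally many classes of each size below $r$ and infinitely many larger ones. By Example \ref{classes} their theory is not $\beta$-complete. So (3) implies (1).
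\end{proof}

With unary expansions in place of interpretations, no assumption of stability is needed. Laskowski \cite[Theorem 3.3]{las13} showed that the \emph{mutually algebraic} theories are those for which every expansion of a model by unary predicates has an nfcp theory. The reader may take that as the definition.

\begin{theorem}
The following are equivalent for any theory $T$, where $M$ ranges over the expansions of models of $T$ by unary predicates.
\begin{enumerate}[\rm(1)]
\item $T$ is mutually algebraic.
\item Every $\Th(M)^\#$ is $\beta$-elementary.
\item Every $\Th(M)^\#$ is $\beta$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{nfcp} we need only show that (3) implies (1). If (1) fails, then by a theorem of Braunfeld and Laskowski \cite[Theorem 3.2(4)]{bl22} some $M$ defines, on a subset of $M$, an equivalence relation with infinitely many infinite classes. Any parameters can be named by unary predicates. Add one more predicate selecting $n$ points from the $n$-th class for each $n$. The restriction of the relation to the selected points has finite classes of unbounded size, so (3) fails by Example \ref{classes}.
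\end{proof}

For a single theory, however, $\beta$-completeness does not imply stability, even when all definable relations are named. Let $T_{\rm sp}$ be the theory of infinite vector spaces over the two-element field with a non-degenerate alternating bilinear form $B$. It is $\aleph_0$-categorical, and eliminates quantifiers in the vocabulary of $0$, $+$ and the relation $B(x,y)=1$. That relation is unstable.

\begin{theorem}
$T_{\rm sp}^\#$ is $\beta$-complete, but not $\beta$-elementary.
\end{theorem}

\begin{proof}
The second assertion follows from Lemma \ref{necessary}. For the first, let $V$ be a model, $V'$ its dual space and $V''\supseteq V$ its double dual. Define an injection $j\colon V\to V'$ by $jx=B(x,-)$, and define $\rho\colon V''\to V'$ by $\rho\xi=\xi\circ j$. Then $\rho$ extends $j$. Its kernel $K$ has $V\cap K=0$ and $\rho^{-1}(jV)=V+K$. Put $[\xi,\eta]=\xi(\rho\eta)$, which is the Arens extension \cite{are51} of $B$. Then $[\xi,\eta]=0$ for $\eta\in K$, while $[x,\xi]=[\xi,x]$ and $[x,x]=0$ for $x\in V$.

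Each $u\in\beta V$ determines $\hat u\in V''$, where $\hat u(f)=1$ iff $\forall^u x\,f(x)=1$. Every formula in $x_1,\dots,x_n$ is equivalent in $T_{\rm sp}$ to a Boolean combination of formulas $B(x_s,x_t)=1$ with $s<t$ and $\sum_{s\in I}x_s=0$. Under the prefix $\forall^{u_1}x_1\cdots\forall^{u_n}x_n$, the first of these is true iff $[\hat u_s,\hat u_t]=1$. The second is true iff the $u_s$ with $s\in I$ are all principal and have sum $0$. So the relations of $\beta V$ are determined by principality and by the structure $(V'',+,V,[-,-])$.

Each $\xi\in V''$ equals $\hat u$ for infinitely many non-principal $u$. For a finite intersection $H$ of sets $\{x:f(x)=\xi(f)\}$ is a coset of a subspace of some finite codimension $r$. Fix a basis of $V$, and let $|x|$ be the number of basis vectors occurring in $x$. Among any $r+1$ basis vectors not occurring in a given $x\in H$, some non-empty set has its sum in that subspace. So there is $y\in H$ with $|x|<|y|\le|x|+r+1$. Partition $\omega$ into sets $I_m$ ($m<\omega$), each including arbitrarily long intervals. Then every $H$ has infinite intersection with each set $\{x:|x|\in I_m\}$, so each of these disjoint sets belongs to a non-principal $u$ with $\hat u=\xi$.

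Call a finite subspace $A$ of $V''$ \emph{split} if $A\cap(V+K)=(A\cap V)+(A\cap K)$. Given two models, consider the linear isomorphisms between their split subspaces that preserve $[-,-]$ and membership and non-membership of $V$ and of $K$. We claim that these form a back-and-forth system. Any vector can be brought into a split $A$ by at most two steps, each adjoining a vector $\xi\notin A$ that lies in $V$, in $K$, or outside $A+V+K$. Such a step keeps $A$ split. It enlarges only $A\cap V$ in the first case, only $A\cap K$ in the second, and neither in the third. So it is enough to see that in any model, all values for the form that obey the restrictions above can be realised by a vector $\xi\notin A$ of the given kind.
\begin{enumerate}[(i)]
\item For $\xi\in V$, we are given a functional $\lambda=[\xi,-]$ on $A$ that vanishes on $A\cap K$. It factors through the finite subspace $\rho A$ of $V'$, so infinitely many $\xi\in V$ induce it.
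\item For $\xi\in K$, we are given $\lambda=[\xi,-]$ vanishing on $A\cap(V+K)$. It factors through the image of $\rho A$ in $V'/jV$. That quotient is infinite, as $|V'|>|V|$, and its dual is $K$. So infinitely many $\xi\in K$ induce $\lambda$.
\item For $\xi\notin A+V+K$, we are given functionals $\lambda=[\xi,-]$ and $\nu=[-,\xi]$ on $A$, and a scalar $\varepsilon=[\xi,\xi]$. Here $\lambda$ vanishes on $A\cap K$ and agrees with $\nu$ on $A\cap V$. The $f\in V'$ with $a(f)=\nu(a)$ for all $a\in A$ form a coset of finite codimension, so by cardinality there is such an $f$ outside $jV+\rho A$. We require $\xi\in V''$ with
$$
\xi(jx)=f(x)\ \ (x\in V),\qquad\xi(\rho a)=\lambda(a)\ \ (a\in A),\qquad\xi(f)=\varepsilon.
$$
These conditions are compatible. For if $\rho a=jx$, then since $A$ is split, $x\in A\cap V$ and $a-x\in A\cap K$, so $\lambda(a)=\lambda(x)=\nu(x)=f(x)$. Such a $\xi$ has $\rho\xi=f$, so it lies outside $A+V+K$ and realises $\lambda$, $\nu$ and $\varepsilon$.
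\end{enumerate}
This proves the claim.

Finally, take the finite partial bijections $u_s\mapsto v_s$ between the two ultrafilter extensions that preserve principality in both directions, and for which $\hat u_s\mapsto\hat v_s$ is part of a map in this system. These are partial isomorphisms. To extend one to a new $u$, extend the linear map to $\hat u$, with value $\eta$ say. If $u$ is principal, send it to $\eta$. Otherwise send it to an unused non-principal $v$ with $\hat v=\eta$. The other direction is symmetric, so the two ultrafilter extensions are elementarily equivalent.
\end{proof}

\section{Function symbols}

An equation between terms in $\beta M$ compares two ultrafilters on all subsets of $M$, whether definable or not. So a function symbol can behave quite differently from a symbol for its graph.

\begin{example}\textbf{Groups.}
No infinite group $G$, with a function symbol for multiplication, has a $\beta$-elementary theory. The semigroup $\beta G$ has a minimal left ideal \cite{hs12}, and any member $p$ of it satisfies $\forall q\exists r\,(rqp=p)$. Take $H\succeq G$ with $|H|>|G|$, and $q\in\beta H$ containing no left coset of $G$. For any $r\in\beta H$, we have $G\in rqp$ iff $\forall^rx\,\forall^qy\,(y\in x^{-1}G)$, which is false. Since $G\in p$, this shows $rqp\ne p$.\qed
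\end{example}

We now show that no absolute criterion like Theorem \ref{general} can cover function symbols. Let $T_{\rm sq}$ be the theory of the structures $M=(X\times X,f,g)$, where $X$ is infinite, $f(x,y)=(x,x)$ and $g(x,y)=(y,y)$. Its axioms say that $f$ and $g$ are retractions onto the same infinite set, and that for all $a,b$ in this set there is exactly one $z$ with $fz=a$ and $gz=b$. It is categorical in every infinite cardinal.

Identify $X$ with the diagonal. The \emph{fixed points} of $\beta M$, under either function, are then the members of $\beta X$. For fixed points $u,v$, the \emph{fibre}
$$
\Phi(u,v)=\{w\in\beta M:fw=u\text{ and }gw=v\}
$$
consists of the ultrafilters containing every rectangle $A\times B$ with $A\in u$ and $B\in v$. It is a singleton if $u$ or $v$ is principal. For $X=\omega$, the sizes of these fibres and their connection with P-points have been studied by Blass, Hindman and Moche \cite{bla70,hin73,bm01}. We include a proof of the fact from this circle of ideas that we need. Recall that a non-principal ultrafilter on $\omega$ is a \emph{P-point} if every function $\omega\to\omega$ is constant or finite-to-one on one of its members.

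\begin{lemma}\label{fibres}
If there are no P-points and no measurable cardinals, then $\Phi(u,v)$ is infinite for all non-principal $u,v\in\beta X$.
\end{lemma}

\begin{proof}
Both ultrafilters are countably incomplete, so there are maps $h_0,l\colon X\to\omega$ with $h_0(u)$ and $l(v)$ non-principal. Given $h_n$ with $h_n(u)$ non-principal, choose $t_n\colon\omega\to\omega$ that is neither constant nor finite-to-one on any member of $h_n(u)$. Replacing each value by the least member of its preimage, we may assume that $t_n(m)\le m$. Put $h_{n+1}=t_n\circ h_n$. Then $h_{n+1}(u)$ is non-principal and $h_{n+1}\le h_n$, so the sets
$$
D_n=\{(x,y):h_{n+1}(x)\le l(y)<h_n(x)\}
$$
are pairwise disjoint. Given $A\in u$ and $B\in v$, the map $t_n$ takes some value $m$ infinitely often on $h_n[A]$. Choose $y\in B$ with $l(y)\ge m$, and then $x\in A$ with $h_{n+1}(x)=m$ and $h_n(x)>l(y)$. This shows that $D_n$ meets $A\times B$. Hence each $D_n$ belongs to a member of $\Phi(u,v)$.
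\end{proof}

\begin{theorem}\label{square}
If there are no P-points and no measurable cardinals, then $T_{\rm sq}$ is $\beta$-elementary. If there is a measurable cardinal, then $T_{\rm sq}$ is not $\beta$-complete.
\end{theorem}

\begin{proof}
Under the first hypothesis, let $M\preceq N$. Consider the isomorphisms $h$ between finite substructures of $\beta M$ and $\beta N$ such that a fixed point $u$ is principal iff $hu$ is. Any such $h$ can be extended to a new fixed point, as there are infinitely many of each kind. To extend it to any other new $w$, first include $u=fw$ and $v=gw$. By Lemma \ref{fibres}, the fibres $\Phi(u,v)$ and $\Phi(hu,hv)$ are both singletons or both infinite. Also $h$ pairs the members of the first that are in its domain with the members of the second that are in its range. So the second has an unused member, to which we send $w$. By symmetry these maps form a back-and-forth system. Finitely generated substructures of $\beta M$ are finite, and their inclusions into $\beta N$ belong to the system. Hence $\beta M\preceq\beta N$.

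For the second statement, note that a fixed point $u$ is non-principal iff $\Phi(u,u)\ne\{u\}$, since that is when every $A\times A$ with $A\in u$ has a point off the diagonal. So there is a first-order sentence saying that $\Phi(u,v)$ is a singleton for some non-principal $u$ and $v$. It is false when $X=\omega$, because both $\{(x,y):x<y\}$ and its complement meet every rectangle with infinite sides.

Now let $X$ be a measurable cardinal, $u$ a countably complete non-principal ultrafilter on it, and $v$ a non-principal ultrafilter containing $\omega$. Given $S\sub X\times X$, countable completeness provides $A\in u$ on which $x\mapsto\{y<\omega:(x,y)\in S\}$ has a constant value $B$. Then $A\times B$ is included in $S$, and $A\times(\omega-B)$ is disjoint from it. One of $B$ and $\omega-B$ is in $v$, so the rectangles decide every $S$. Thus $\Phi(u,v)$ is a singleton, and the sentence is true.
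\end{proof}

\begin{theorem}
Suppose that the existence of a measurable cardinal is consistent with ZFC. Then it is independent of ZFC whether $T_{\rm sq}$ is $\beta$-complete, and whether it is $\beta$-elementary. Moreover, no condition on countable theories that is expressible in $n$-th order arithmetic, for any finite $n$, is provably equivalent in ZFC to either property.
\end{theorem}

\begin{proof}
Start from a model of GCH with a measurable cardinal \cite[Chapter 19]{jec03}. Shelah's forcing of size $\aleph_2$ gives an extension with no P-points \cite{wim82}, and the cardinal remains measurable by the L\'evy--Solovay theorem \cite[Chapter 21]{jec03}. Work in this extension, and let $\kappa$ be the least measurable cardinal. Then $V_\kappa$ is a model of ZFC with no P-points and no measurable cardinals. By Theorem \ref{square}, $T_{\rm sq}$ has both properties in $V_\kappa$ and neither in $V$. But $V_\kappa$ and $V$ agree on all statements of $n$-th order arithmetic.
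\end{proof}

What remains of the two problems is to describe the $\beta$-complete relational theories that are not placewise stable, since Theorems \ref{replace} and \ref{star} give criteria for those that are. In the symplectic case the double dual played the part of the majority extension, and its theory did not depend on the model. We do not know how widely such a substitute is available, or whether $\beta$-completeness is an absolute property of countable relational theories.

\end{document}
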